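\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\title{Double-dimer condensation for arbitrary pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

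\begin{document}

\begin{abstract}
Jenne proved that double-dimer partition functions of a planar bipartite graph satisfy an analogue of Kuo's condensation identity when the pairing of the nodes is tripartite. We remove this hypothesis. We give explicit condensation identities for arbitrary planar pairings, which determine all the partition functions recursively, and we prove that they form a basis for the bilinear identities on the same six node sets. When the nodes are divided into four classes, they combine into a three-term identity without signs, whose constant term is Jenne's. Finally, we show that the partition function of a single pairing satisfies a three-term condensation identity if and only if the pairing is tripartite.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite simple bipartite graph with positive edge weights, drawn in a disk, with its vertices properly colored black and white. The boundary of the disk carries $2n\ge4$ vertices, called \emph{nodes}, of which $n$ are black. They form the set $\N=\{1,\dots,2n\}$, in counterclockwise order. We write $Z^D(G)$ for the total weight of the dimer configurations (perfect matchings) of $G$, and we assume that $Z^D(G)\neq0$.

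Let $S\subseteq\N$ be \emph{balanced}, meaning that it has equally many nodes of each color. A \emph{double-dimer configuration} on $(G,S)$ is a multiset of edges that covers the vertices of $S$ once and all other vertices twice. Its weight is the product of its edge weights, with a factor $2$ for each cycle that is not a doubled edge. Its paths induce a planar (noncrossing) pairing of $S$. Let $Z_\sigma(S)$ be the total weight of the configurations with pairing $\sigma$.

Kuo \cite[Theorem 5.1]{Kuo} showed that if $x,y,w,v$ lie in this cyclic order on a face, with $x,w$ black and $y,v$ white, then
\[
Z^D(G)Z^D(G-xywv)=Z^D(G-xy)Z^D(G-wv)+Z^D(G-xv)Z^D(G-wy).
\]
Here and below we omit braces, so that $G-xy$ means $G-\{x,y\}$. Jenne found a double-dimer version. Suppose that the nodes are divided into circularly contiguous \emph{classes}, and call a pair of nodes \emph{internal} if both lie in one class. A planar pairing is \emph{tripartite} if it has no internal pair for some division into at most three classes.

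\begin{thm}[{\cite[Theorem 1.0.2]{Jen}}]\label{thm:jenne}
Divide the nodes into three classes. Let $Z(S)=Z_\sigma(S)$, where $\sigma$ is the unique planar pairing of $S$ with no internal pair, and let $Z(S)=0$ if there is none. Suppose that $x,y,w,v$ are nodes in cyclic order that meet all three classes, with $x,w$ black and $y,v$ white. Then
\[
Z(\N)Z(\N-xywv)=Z(\N-xy)Z(\N-wv)+Z(\N-xv)Z(\N-wy).
\]
\end{thm}

A version with signs holds for four nodes in any position \cite[Theorem 1.3.3]{Jen}. Both versions concern only tripartite pairings, of which there are $O(n^3)$, while the number of planar pairings grows exponentially. In this paper we treat all planar pairings.

A \emph{diagram} is a multiset of chords joining distinct nodes. It is \emph{planar} if no two chords cross; chords with a common endpoint do not cross. Any diagram $H$ can be turned into a formal sum of planar diagrams by repeatedly applying the rule
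\begin{equation}\label{eq:uncross}
i_1i_3\,|\,i_2i_4\ \longrightarrow\ i_1i_2\,|\,i_3i_4\ +\ i_1i_4\,|\,i_2i_3\qquad(i_1<i_2<i_3<i_4)
\end{equation}
to two of its chords. The sum does not depend on the choices made. Let $\langle H,\Gamma\rangle\in\mathbb Z_{\ge0}$ be the coefficient of the planar diagram $\Gamma$ in it. For a planar pairing $\sigma$, let $\sign(\sigma)$ be $-1$ raised to the number of \emph{nestings} $i_1i_4\,|\,i_2i_3$ in $\sigma$. This is the sign $\sign_{OE}$ of \cite{Jen}.

Fix any black nodes $x<w$ and any white nodes $y<v$. We call these four nodes \emph{special}, and we put $I=\N-xywv$ and
\[
(S_1,S_1')=(\N,I),\qquad (S_2,S_2')=(\N-wv,\N-xy),\qquad (S_3,S_3')=(\N-wy,\N-xv).
\]
For a planar diagram $\Gamma$ and $k=1,2,3$, define
\[
E_k(\Gamma)=\sum_{\alpha,\beta}\sign(\alpha)\sign(\beta)\,\langle\alpha\cup\beta,\Gamma\rangle\,Z_\alpha(S_k)\,Z_\beta(S_k'),
\]
where $\alpha$ and $\beta$ run over the planar pairings of $S_k$ and $S_k'$. In what follows, ``for all $G$'' means for all graphs whose nodes have the given black and white coloring.

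\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every planar diagram $\Gamma$ with degree $1$ at the special nodes and degree $2$ on $I$,
\[
E_1(\Gamma)=E_2(\Gamma)-E_3(\Gamma).
\]
\item[(b)] Every linear relation among the products $Z_\alpha(S_k)Z_\beta(S_k')$, $k=1,2,3$, that holds for all $G$ is a linear combination of the identities in \textup{(a)}, in exactly one way.
\end{enumerate}
\end{thm}

Jenne's identities are those in which $\Gamma$ has no internal chord for some division into three classes (Remark~\ref{rem:three}). With four classes there are in general many pairings without internal pairs, but the identities still assemble into Kuo's form.

\begin{thm}\label{thm:four}
Divide the nodes into four classes $C_1,C_2,C_3,C_4$, in counterclockwise order. Let $x\in C_1$ and $w\in C_3$ be black, and let $y\in C_2$ and $v\in C_4$ be white. Let $P_S(t)$ be the total weight of the double-dimer configurations on $(G,S)$ in which no path joins two nodes of one class, with an extra factor $t$ for each path from $C_2$ to $C_3$. Then
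\[
P_{\N}(t)\,P_{\N-xywv}(t)=P_{\N-xy}(t)\,P_{\N-wv}(t)+P_{\N-xv}(t)\,P_{\N-wy}(t).
\]
\end{thm}

Setting $t=0$ merges $C_2$ with $C_3$, which gives Theorem~\ref{thm:jenne} after the four nodes are renamed cyclically. Setting $t=1$ shows that the weight of all configurations with no internal pair satisfies Kuo's identity for four classes, as it does for three.

The identities of Theorem~\ref{thm:main} can have more than three terms. This is unavoidable for every non-tripartite pairing, even if the other five factors are allowed to be sums.

\begin{thm}\label{thm:converse}
A planar pairing $\sigma$ of $\N$ is tripartite if and only if, for some choice of special nodes, there is an identity
\begin{equation}\label{eq:threeterm}
Z_\sigma(\N)\,K(I)=K(\N-xy)\,K(\N-wv)+K(\N-xv)\,K(\N-wy)
\end{equation}
valid for all $G$, in which each $K(S)$ is a linear combination of the $Z_\alpha(S)$ with constant coefficients, and $K(I)$ is not the zero combination.
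\end{thm}

\begin{example}
The smallest non-tripartite pairing is $12|34|56|78$. Let the odd nodes be black, let $(x,y,w,v)=(1,4,5,8)$, and let $\Gamma$ have the chords $12,34,56,78,27,36$. Omitting the node sets, Theorem~\ref{thm:main}(a) reads
\[
Z_{12|34|56|78}\,Z_{27|36}=Z_{12|36|78}\,Z_{27|34|56}-Z_{12|37|46}\,Z_{26|35|78}-Z_{17|26|34}\,Z_{28|37|56}.
\]
(The coefficients can be read off from Lemma~\ref{lem:classes}, with classes $\{8,1\},\{2,3\},\{4,5\},\{6,7\}$.) By Theorem~\ref{thm:converse}, two products on the right side would not be enough.
\end{example}

\subsection{Applications}

Theorem~\ref{thm:jenne} has been used to evaluate generating functions by induction, in the proof of the PT--DT correspondence by Jenne, Webb and Young \cite{JWY} and in work of Benko and Young \cite{BY}. Theorem~\ref{thm:main} is a recurrence in the same sense, for every pairing.

\begin{cor}\label{cor:rec}
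Suppose that $(G,\N)$ has a double-dimer configuration. Then the special nodes can be chosen so that $(G,I)$ has one too. For any such choice and any planar pairing $\sigma$, one of the identities of Theorem~\ref{thm:main}\textup{(a)} can be solved for $Z_\sigma(\N)$. The solution involves only partition functions with fewer nodes and the $Z_\alpha(\N)$ with $\alpha>\sigma$, for a fixed total order on pairings.
\end{cor}

Lam \cite{Lam} showed that the $Z_\sigma(S)$ are functions on the cone over a Grassmannian, analogous to the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}. Theorem~\ref{thm:main} therefore also lists all relations of Desnanot--Jacobi shape among these functions.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Background}
Put $Y_{ij}=Z^D(G-ij)/Z^D(G)$, which is zero when $i$ and $j$ have the same color. Kenyon and Wilson \cite{KW1} expressed $Z_\sigma(\N)/Z^D(G)^2$ as a polynomial in the $Y_{ij}$ when the node colors alternate. They also showed that this polynomial is a determinant when $\sigma$ is tripartite \cite{KW2}. Jenne extended both results to arbitrary colorings, and obtained Theorem~\ref{thm:jenne} by applying the Desnanot--Jacobi identity to the determinant.

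Non-tripartite pairings were a topic of Jenne's lecture \cite{JenTalk}, but we know of no earlier condensation identity that covers all of them. Lu, Ren, Shen and Wang \cite{LRSW} classified the Temperley--Lieb immanants that are linear combinations of determinants with a skew-shaped pattern of nonzero entries. Their result is related to Theorem~\ref{thm:converse}, but it concerns formulas for one immanant and not relations among several.

\subsubsection{Our approach}
We attach a vector in $\C^2$ to each node and combine all the $Z_\sigma(S)$ into one $SL_2$-invariant polynomial, which is a determinant (Theorem~\ref{thm:det}). This formula is not new in substance. It is a generating-function form of \cite[Theorem 1.3.1]{Jen}; the invariant is, up to sign conventions, the rank two case of the construction of Fraser, Lam and Le \cite{FLL}; and Kenyon \cite{Ken} used $SL_2$-connections in a similar way. We include a short proof in order to fix the signs. Following Jenne, we then apply the Desnanot--Jacobi identity, and part (a) follows by comparing coefficients.

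Most of the work lies in part (b) and in Theorem~\ref{thm:converse}. For (b), we show that any relation comes from a single linear functional on a space of $SL_2$-invariants. For Theorem~\ref{thm:converse}, we show that a three-term identity forces certain matrices of numbers $\langle\rho,\sigma\rangle$ to have rank at most one, and that this fails when $\sigma$ is not tripartite. Such rank conditions resemble the binomial equations for points on a line in \cite{HMSV}.

\subsection{Organization of paper}

Section~\ref{sec:rec} proves Theorem~\ref{thm:main}(a), Corollary~\ref{cor:rec} and Theorem~\ref{thm:four}. Section~\ref{sec:complete} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}. Apart from classical invariant theory, we use two published results, which are stated where they are needed as Theorems~\ref{thm:pf} and~\ref{thm:pos}.

\section{A recurrence for arbitrary pairings}\label{sec:rec}

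\subsection{Diagrams and invariants}

Attach to each node $i$ a vector of variables $u_i=(a_i,b_i)$. Write $[u,u']$ for the determinant of two vectors. For $i<j$ put $\Delta_{ij}=\Delta_{ji}=[u_i,u_j]$, and for a diagram $H$ put $\Delta_H=\prod_{ij\in H}\Delta_{ij}$. By the first fundamental theorem of invariant theory \cite{Weyl}, the $\Delta_H$ span the $SL_2$-invariant polynomials in the $u_i$. Rule \eqref{eq:uncross} is the Pl\"ucker relation. For four distinct nodes in any order it takes the form
\begin{equation}\label{eq:exchange}
\Delta_{ij}\Delta_{i'j'}=\pm\Delta_{ii'}\Delta_{jj'}\pm\Delta_{ij'}\Delta_{i'j}.
\end{equation}

We recall the classical fact that the planar diagrams give a basis. Each use of \eqref{eq:uncross} shortens the total length of the chords, so the process stops. In the lexicographic order with $a_1>a_2>\dots>b_1>b_2>\cdots$, the leading term of $\Delta_H$ is
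\[
\lm(H)=\prod_{ij\in H,\ i<j}a_ib_j.
\]
This monomial records how many chords open and close at each node, and these numbers determine a planar diagram. Hence the $\Delta_\Gamma$ with $\Gamma$ planar are linearly independent, and
\begin{equation}\label{eq:expand}
\Delta_H=\sum_\Gamma\langle H,\Gamma\rangle\,\Delta_\Gamma .
\end{equation}
It also follows that every $\Gamma$ occurring in \eqref{eq:expand} has $\lm(\Gamma)\le\lm(H)$, and that equality holds for exactly one $\Gamma$, which has coefficient $1$.

Suppose now that the nodes are divided into classes. If $H$ has no internal chord, let $\overline H$ be the diagram obtained by shrinking each class to a point.

\begin{lemma}\label{lem:classes}
Fix the degree of each node. The map $\Gamma\mapsto\overline\Gamma$ is a bijection from the planar diagrams with these degrees and no internal chord to the planar diagrams on the classes with the corresponding degrees. For such a $\Gamma$, and any $H$ with the same degrees, $\langle H,\Gamma\rangle$ is $0$ if $H$ has an internal chord and is $\langle\overline H,\overline\Gamma\rangle$ otherwise.
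\end{lemma}

\begin{proof}
Given $\overline\Gamma$, planarity forces the order of the chord ends along each class. The degrees then say to which node each end belongs. This proves the first statement. Rule \eqref{eq:uncross} depends only on the cyclic order, so we may assume that the classes are intervals of $\{1,\dots,2n\}$. The second statement follows by setting all vectors within each class equal in \eqref{eq:expand}.
\end{proof}

\subsection{A determinant formula}

For a pairing $\rho$, let $\cro(\rho)$ be its number of crossings and let $Y_\rho=\prod_{ij\in\rho}Y_{ij}$. We use Ciucu's Pfaffian extension of Kuo's identity.

\begin{thm}[{\cite[Theorem 2.1]{Ciu}}]\label{thm:pf}
If $A\subseteq\N$ has even size, then
$Z^D(G-A)/Z^D(G)=\sum_\rho(-1)^{\cro(\rho)}Y_\rho$, where $\rho$ runs over all pairings of $A$.
\end{thm}

For a balanced set $S$, define
\[
F_S=\sum_\sigma\sign(\sigma)\,Z_\sigma(S)\,\Delta_\sigma,
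\]
where $\sigma$ runs over the planar pairings of $S$.

\begin{thm}\label{thm:det}
We have $F_S=Z^D(G)^2\det[\Delta_{ij}Y_{ij}]$, where the rows are indexed by the black nodes of $S$ and the columns by the white nodes of $S$, both in increasing order.
\end{thm}

\begin{proof}
We may assume that $S=\N$. Let $T$ be a set of $n$ nodes. Say that a pairing $\rho$ \emph{matches} $T$ if each of its pairs has exactly one node in $T$. In that case orient each pair away from $T$. Let $r_T(\rho)$ be the number of pairs that point to their smaller node, and let $\sgn_T(\rho)$ be the sign of the bijection $T\to\N-T$ given by $\rho$, with both sets in increasing order. Inspecting four nodes shows that
\begin{equation}\label{eq:inv}
\parbox{.82\textwidth}{two pairs form an inversion of this bijection exactly when they are nested, or when they cross and point in opposite directions.}
\end{equation}
Moreover,
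\begin{equation}\label{eq:cT}
\sgn_T(\rho)\,(-1)^{r_T(\rho)+\cro(\rho)}=c_T,
\end{equation}
where the sign $c_T$ depends only on $T$. Indeed, if $T=\{t_1<\dots<t_n\}$, then the permutation $t_1\,\rho(t_1)\,t_2\,\rho(t_2)\cdots$ has sign $(-1)^{r_T(\rho)+\cro(\rho)}$, and sorting its entries $\rho(t_i)$ multiplies this sign by $\sgn_T(\rho)$.

We compare the coefficients of $\prod_{i\in T}a_i\prod_{i\notin T}b_i$ on the two sides. In $\Delta_\rho$ this coefficient is $(-1)^{r_T(\rho)}$ if $\rho$ matches $T$, and is zero otherwise. Let $B$ be the set of black nodes, and put $A=B\triangle T$ and $A^c=\N-A$.

If a planar pairing $\sigma$ matches $T$, then $\sign(\sigma)=\sgn_T(\sigma)$ by \eqref{eq:inv}. So the coefficient in $F_\N$ is $c_T\sum Z_\sigma(\N)$, summed over the $\sigma$ that match $T$. This sum is evaluated by superposition, as in \cite{KW1}. Take a dimer configuration of $G-A$, oriented from black to white, and one of $G-A^c$, oriented from white to black. Their union is a double-dimer configuration with oriented cycles and paths, in which each path starts in $T$ and ends outside $T$. The construction is reversible, and each cycle has two orientations. The coefficient is therefore $c_T\,Z^D(G-A)\,Z^D(G-A^c)$.

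The coefficient in the determinant is $\sum\sgn_B(\rho)(-1)^{r_T(\rho)}Y_\rho$, summed over the $\rho$ that match both $B$ and $T$. These are the unions $\rho'\cup\rho''$ of a black--white pairing of $A$ and a black--white pairing of $A^c$. Passing from $B$ to $T$ reverses exactly the pairs of $\rho'$. By \eqref{eq:inv},
\[
\sgn_B(\rho)=\sgn_T(\rho)\,(-1)^{\cro(\rho)-\cro(\rho')-\cro(\rho'')}.
\]
By \eqref{eq:cT}, the term of $\rho$ is thus $c_T(-1)^{\cro(\rho')+\cro(\rho'')}Y_{\rho'}Y_{\rho''}$. By Theorem~\ref{thm:pf}, the sum of these terms is $c_T\,Z^D(G-A)\,Z^D(G-A^c)/Z^D(G)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

The matrix in Theorem~\ref{thm:det} for a subset $S$ is a submatrix of the matrix for $\N$. The Desnanot--Jacobi identity for the rows $x<w$ and the columns $y<v$ gives
\begin{equation}\label{eq:DJ}
F_\N\,F_I=F_{\N-xy}\,F_{\N-wv}-F_{\N-xv}\,F_{\N-wy}.
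\end{equation}
By \eqref{eq:expand}, the coefficient of $\Delta_\Gamma$ in $F_{S_k}F_{S_k'}$ is $E_k(\Gamma)$. This proves (a). \qed

\begin{rem}\label{rem:three}
Suppose that there are at most three classes. A diagram on at most three points is planar and is determined by its degrees. If $\Gamma$ has no internal chord, Lemma~\ref{lem:classes} therefore shows that $\langle\alpha\cup\beta,\Gamma\rangle$ is $1$ when neither $\alpha$ nor $\beta$ has an internal pair, and is $0$ otherwise. Each $E_k(\Gamma)$ then has at most one term, and we recover \cite[Theorem 1.3.3]{Jen}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
Since $F_\N\ne0$, the matrix of Theorem~\ref{thm:det} is nonsingular. It therefore has a nonzero minor of size $n-2$, so $F_I\neq0$ for some choice of special nodes.

Order planar pairings by $\lm$. Let $\tau$ be the largest pairing of $I$ with $Z_\tau(I)\neq0$, and let $\Gamma$ be the planar diagram with $\lm(\Gamma)=\lm(\sigma)\lm(\tau)$. Then $\langle\sigma\cup\tau,\Gamma\rangle=1$. Any nonzero term of $E_1(\Gamma)$ has $\beta\le\tau$ and $\lm(\alpha)\lm(\beta)\ge\lm(\sigma)\lm(\tau)$. So either $(\alpha,\beta)=(\sigma,\tau)$ or $\alpha>\sigma$, and we can solve for $Z_\sigma(\N)$ by dividing by $Z_\tau(I)$.
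\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

Number the nodes so that $C_1,\dots,C_4$ are consecutive intervals of $\{1,\dots,2n\}$. In \eqref{eq:DJ}, set all vectors within each class equal. In this proof $\Delta_{ij}$ refers to the classes $C_i$ and $C_j$.

Let $S$ be one of the six node sets, and let $\sigma$ be a planar pairing of $S$ with no internal pair. Let $n_{ij}$ be the number of its pairs between $C_i$ and $C_j$, and put $\nu=\sum n_{ij}e_{ij}\in\mathbb Z^6$. Then $n_{13}n_{24}=0$ and
\[
2(n_{13}-n_{24})=|S\cap C_1|-|S\cap C_2|+|S\cap C_3|-|S\cap C_4|.
\]
The right side is the same for all six sets, so $n_{13}$ and $n_{24}$ depend on neither $\sigma$ nor $S$. The remaining entries of $\nu$ are determined by $S$ and $n_{23}$, and
\[
\nu=\nu_S+n_{23}\,\theta,\qquad \theta=e_{23}+e_{14}-e_{12}-e_{34}.
\]
Here $\nu_S$ is the integer vector, possibly with negative entries, that has these values of $n_{13}$ and $n_{24}$, has $n_{23}=0$, and has degree $|S\cap C_i|$ at each class. Thus
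\begin{gather*}
\nu_\N=\nu_I+e_{12}+e_{34},\qquad \nu_{\N-wv}=\nu_I+e_{12},\qquad \nu_{\N-xy}=\nu_I+e_{34},\\
\nu_\N+\theta=\nu_I+e_{14}+e_{23},\qquad \nu_{\N-wy}=\nu_I+e_{14},\qquad \nu_{\N-xv}+\theta=\nu_I+e_{23}.
\end{gather*}
In particular, $\nu_{S_k}+\nu_{S_k'}$ does not depend on $k$.

Two pairs of $\sigma$ are nested unless one lies entirely to the left of the other. Counting the latter case gives $\sign(\sigma)=(-1)^{\psi(\nu)}$, where
\[
\psi(\nu)=\binom{\sum n_{ij}}{2}+n_{12}n_{23}+n_{12}n_{34}+n_{23}n_{34}+n_{13}n_{34}+n_{12}n_{24}.
\]
Adding $\theta$ to $\nu$ multiplies $(-1)^{\psi(\nu)}$ by $\lambda=(-1)^{1+n_{13}+n_{24}}$. With $s_S=(-1)^{\psi(\nu_S)}$, and with $\Delta^\nu$ denoting a Laurent monomial, we therefore have
\[
F_S=s_S\,\Delta^{\nu_S}\,P_S(\lambda\Delta^\theta).
\]
The mixed second difference of $\psi$ is $2$ in the directions $e_{12},e_{34}$ and is $1$ in the directions $e_{14},e_{23}$. Hence
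\[
s_\N s_I=s_{\N-xy}\,s_{\N-wv},\qquad (\lambda s_\N)\,s_I=-(\lambda s_{\N-xv})\,s_{\N-wy}.
\]
Dividing \eqref{eq:DJ} by $s_\N s_I\Delta^{\nu_\N+\nu_I}$ gives the stated identity at $t=\lambda\Delta^\theta$. Since $\Delta^\theta$ is a cross-ratio, it takes infinitely many values, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:complete}

\subsection{Relations as linear functionals}

Let $W_S$ be the span of the $\Delta_\rho$, where $\rho$ is a pairing of $S$. Let $W$ be the span of the $\Delta_H$, where $H$ has degree $1$ at the special nodes and degree $2$ on $I$. Put $\T_k=W_{S_k}\otimes W_{S_k'}$, and let $\mu_k\colon\T_k\to W$ be multiplication.

A linear relation among the products $Z_\alpha(S_k)Z_\beta(S_k')$ can be written in exactly one way as
\begin{equation}\label{eq:relation}
\xi_1(F_{S_1}\otimes F_{S_1'})-\xi_2(F_{S_2}\otimes F_{S_2'})+\xi_3(F_{S_3}\otimes F_{S_3'})=0,
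\end{equation}
where $\xi_k$ is a linear functional on $\T_k$. The identity indexed by $\Gamma$ has $\xi_k=\phi\circ\mu_k$, where $\phi$ takes the coefficient of $\Delta_\Gamma$. These functionals $\phi$ form a basis of $W^*$. So Theorem~\ref{thm:main}(b) is equivalent to the following statement.

\begin{prop}\label{prop:phi}
If \eqref{eq:relation} holds for all $G$, then there is a unique $\phi\in W^*$ such that $\xi_k=\phi\circ\mu_k$ for $k=1,2,3$.
\end{prop}

We fix such a relation for the rest of this section.

It will help to describe these spaces by matrices. Let $U$ and $U'$ be two copies of $\C^2$. An element of $\T_k$ is a function of vectors $u_i\in U$ and $u_i'\in U'$ for $i\in I$, and of one vector $u_p$ for each special node $p$. The vector $u_p$ lies in $U$ if $p\in S_k$, and in $U'$ otherwise. A bilinear function of $(u_i,u_i')$ is the same as a linear function of the $2\times2$ matrix
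\[
\omega_i=u_i\,[u_i',\,\cdot\,]\colon U'\to U.
\]
So $\T_k$ is the space of multilinear $SL(U)\times SL(U')$-invariant functions of the four special vectors and of arbitrary matrices $\omega_i$.

The map $\mu_k$ identifies $U$ with $U'$ and sets $u_i'=u_i$. The matrices $u[u,\cdot\,]$ span the traceless matrices. Hence $W$ is the space of multilinear $SL_2$-invariant functions of the four special vectors and of traceless matrices $M_i$, and $\mu_k$ is restriction to traceless matrices.

\subsection{Path diagrams}

A \emph{path diagram} consists of two disjoint paths that cover the nodes and whose ends are the special nodes. Call a path even or odd according to its number of interior nodes. Since $|I|$ is even, the two paths have the same parity. We single out three types.
\begin{center}
\begin{tabular}{c|c|c}
type & paths & parity\\ \hline
$12$ & $x$ to $y$, \ $w$ to $v$ & even\\
$13$ & $x$ to $v$, \ $w$ to $y$ & even\\
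$23$ & $x$ to $w$, \ $y$ to $v$ & odd
\end{tabular}
\end{center}
A \emph{$k$-splitting} of $H$ is a way to write $H=\rho\cup\rho'$, with $\rho$ a pairing of $S_k$ and $\rho'$ a pairing of $S_k'$. In a splitting, the chords along a path alternate between $\rho$ and $\rho'$. It follows that a path diagram of type $kl$ has exactly one $k$-splitting, exactly one $l$-splitting, and no splitting for the third index.

Define an operator on $U\oplus U'$, linear in $\omega$, by
\[
\gamma(\omega)=\begin{pmatrix}0&\omega\\-\adj\omega&0\end{pmatrix}.
\]
If $\omega=u[u',\cdot\,]$, then $-\adj\omega=u'[u,\cdot\,]$. For $H$ of type $kl$, let $t_k(H)\in\T_k$ be the product, over the two paths $p,i_1,\dots,i_r,q$ of $H$, of
\[
[u_p,\ \gamma(\omega_{i_1})\cdots\gamma(\omega_{i_r})\,u_q].
\]
Then $t_k(H)=\pm\Delta_\rho\otimes\Delta_{\rho'}$, where $(\rho,\rho')$ is the $k$-splitting. Define $t_l(H)\in\T_l$ by the same formula. Both have the same image $t(H)=\pm\Delta_H$ in $W$, namely the product of the two factors $[u_p,M_{i_1}\cdots M_{i_r}u_q]$. Let $\A_{kl}\subseteq W$ be the span of the $t(H)$ of type $kl$.

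The next lemma does not involve the colors of the nodes in $I$, and it holds for any set $I$ of even size.

\begin{lemma}\label{lem:span}
The space $\T_k$ is spanned by the $t_k(H)$, where $H$ runs over the path diagrams whose type contains $k$. Moreover, $W=\A_{12}+\A_{13}+\A_{23}$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:exchange} to a chord of a path and a chord of a disjoint cycle gives two terms, in each of which the cycle has been inserted into the path. We call this \emph{splicing}.

Color $I$ in any balanced way. The black--white pairings span $W_S$, since \eqref{eq:exchange} replaces a black pair and a white pair by black--white pairs. So $\T_k$ is spanned by elements $\Delta_\rho\otimes\Delta_{\rho'}$ with $\rho,\rho'$ black--white. The union $\rho\cup\rho'$ consists of even cycles and two paths. Colors alternate along the paths, so the paths are as in one of the three types, and that type contains $k$. Splice the cycles one at a time, using the chord of $\rho$ at $x$ and a chord of $\rho$ in the cycle. This does not change the ends or the parities of the paths, and it proves the first statement.

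By splicing, path diagrams span $W$. Those of the three remaining kinds also have splittings. Even paths joining $x$ to $w$ and $y$ to $v$ have a $1$-splitting. Odd paths joining $x$ to $v$ and $w$ to $y$ have a $2$-splitting. Odd paths joining $x$ to $y$ and $w$ to $v$ have a $3$-splitting. So $W=\sum_k\im\mu_k$, and the second statement follows from the first.
\end{proof}

To make use of the relation we need a large supply of graphs. The following result is due to Postnikov \cite{Pos}. The dimer form is \cite[Theorem 2.1]{Lam}; move (M2) of that paper allows any coloring of the nodes.

\begin{thm}\label{thm:pos}
Let $B\subseteq\N$ have size $n$, and let $X$ be a real $n\times2n$ matrix with positive maximal minors. Then there is a graph $G$ with black node set $B$ such that, for every set $T$ of $n$ nodes, $Z^D(G-(B\triangle T))$ is the minor of $X$ in the columns $T$.
\end{thm}

For these graphs, the $Y_{ij}$ with $i\in B$ and $j\notin B$ are, up to sign, the standard affine coordinates of a point of the Grassmannian. They therefore range over a nonempty open subset of $\mathbb R^{n^2}$.

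\begin{lemma}\label{lem:agree}
If $H$ is a path diagram of type $kl$, then $\xi_k(t_k(H))=\xi_l(t_l(H))$.
\end{lemma}

\begin{proof}
Recolor $I$ so that the colors alternate along both paths of $H$. For each of the three types this is possible, and the new coloring is balanced. Let $B$ and $B'$ be the old and new sets of black nodes, and let $G'$ be any graph given by Theorem~\ref{thm:pos} for $B'$.

We first check that \eqref{eq:relation} holds for $G'$, using a device from \cite{KW1}. Attach a pendant edge of weight $1$ to each node of $B\triangle B'$, and let its new end be the node. The resulting graph $G$ has the original node coloring, and $Z^D(G)=Z^D(G'-(B\triangle B'))>0$. When $S\supseteq I$, each pendant edge is used exactly once in every double-dimer configuration on $(G,S)$. So $G$ and $G'$ have the same partition functions on all six node sets.

By Theorem~\ref{thm:det}, the left side of \eqref{eq:relation} for $G'$ is $Z^D(G')^4$ times a polynomial in the $Y_{ij}$. This polynomial vanishes on an open set, so it is zero. The monomial $\prod_{ij\in H}Y_{ij}$ arises only from the two splittings of $H$. Its coefficient is
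\[
\varepsilon\,\xi_k(t_k(H))+\varepsilon'\,\xi_l(t_l(H)),
\]
where the signs $\varepsilon,\varepsilon'$ do not depend on the relation. By \eqref{eq:DJ}, the functionals $\phi\circ\mu_1,\phi\circ\mu_2,\phi\circ\mu_3$ give a relation for every $\phi\in W^*$. Taking $\phi$ with $\phi(t(H))\neq0$ shows that $\varepsilon'=-\varepsilon$.
\end{proof}

\subsection{The kernel of multiplication}

We use the classical fact that the maximal minors of a generic matrix generate the ideal of polynomials vanishing on matrices of less than full rank \cite{Weyl}. It has the following consequence. Let $SL_2$ or $SL_2\times SL_2$ act on a space of dimension $r$. Let $g$ be a multilinear invariant of vectors $\omega_i$ ($i\in I$) in this space and of some further vectors. If $g$ vanishes whenever the $\omega_i$ lie in a common hyperplane, then
\begin{equation}\label{eq:minors}
g=\sum_{J\subseteq I,\ |J|=r}D_J\,g_J,
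\end{equation}
where $D_J$ is the determinant of $(\omega_i)_{i\in J}$ and $g_J$ is a multilinear invariant of the remaining variables. To see this, write $g$ as an element of the ideal, take the multilinear part, and project onto invariants.

We identify the complex $2\times2$ matrices with the complex quaternions. Thus $1,\qi,\qj,\qk$ is a basis, and $\qi,\qj,\qk$ is a basis of the traceless matrices. Determinants are taken in these bases.

\begin{lemma}\label{lem:kernel}
The functional $\xi_k$ vanishes on $\ker\mu_k$.
\end{lemma}

\begin{proof}
Let $g\in\ker\mu_k$. Then $g$ vanishes when all $\omega_i$ lie in the hyperplane $\tr\omega=0$. By invariance, the same holds for the hyperplane $\tr(X\omega)=0$ whenever $X$ is invertible. By continuity it holds for every hyperplane. So \eqref{eq:minors} applies with $r=4$. By Lemma~\ref{lem:span}, it is enough to show that $\xi_k(D_J\,t_k(H))=0$ when $|J|=4$ and $H$ is a path diagram on $\N-J$ of some type $kl$.

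The operators $\gamma(1),\gamma(\qi),\gamma(\qj),\gamma(\qk)$ are Dirac matrices. They anticommute, and their product is $-1$ on $U$ and $+1$ on $U'$. An alternating multilinear function of four matrices is determined by its value on a basis. Therefore
\[
\sum\pm\,\gamma(\omega_{j_1})\gamma(\omega_{j_2})\gamma(\omega_{j_3})\gamma(\omega_{j_4})=24\,D_J\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
where the sum runs over the orderings $j_1,j_2,j_3,j_4$ of $J$, with their signs.

Choose a special node $p$, and insert the nodes of $J$ into $H$ next to $p$, in each of the $24$ orders. This gives path diagrams on $\N$ of type $kl$. The signed sum of their elements $t_k$ is $-24\,D_J\,t_k(H)$ if $p\in S_k$, and is $24\,D_J\,t_k(H)$ otherwise. The same holds with $l$ in place of $k$.

The node $x$ lies in both $S_k$ and $S_l$. Taking $p=x$, Lemma~\ref{lem:agree} gives
\[
\xi_k(D_J\,t_k(H))=\xi_l(D_J\,t_l(H)).
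\]
Some special node lies in exactly one of $S_k$ and $S_l$. Taking it as $p$ gives the same equation with a minus sign. So both sides are zero.
\end{proof}

\subsection{Gluing the three functionals}

\begin{lemma}\label{lem:plane}
If $g\in W$ vanishes whenever all the $M_i$ have zero diagonal, then $g\in\A_{12}$.
\end{lemma}

\begin{proof}
The conjugates of the plane of matrices with zero diagonal are dense among all planes of traceless matrices. So \eqref{eq:minors} applies with $r=3$, and we must show that $D_Jg_J\in\A_{12}$.

By splicing, we may assume that $g_J$ comes from a path diagram on $\N-J$. Then $g_J$ is a product of two determinants in four vectors $z_x,z_y,z_w,z_v$, where $z_p$ is a product of matrices applied to $u_p$, and each $M_i$ with $i\in I-J$ is used once. By the Pl\"ucker relation we may assume that
\begin{equation}\label{eq:twoforms}
g_J=[z_x,z_y][z_w,z_v]\qquad\text{or}\qquad g_J=[z_x,z_v][z_w,z_y].
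\end{equation}
The set $I-J$ has odd size. By symmetry, assume that $z_x$ and $z_y$ together contain an odd number of matrices, so that $z_w$ and $z_v$ contain an even number.

Since $[Mz,z']=-[z,Mz']$ for traceless $M$, the following signed sums over the orderings of $J$ lie in $\A_{12}$:
\begin{align*}
\sum\pm\,[z_x,M_{j_1}M_{j_2}M_{j_3}z_y]\,[z_w,z_v]&=-6\,D_J\,[z_x,z_y][z_w,z_v],\\
\sum\pm\,[z_x,M_{j_1}z_y]\,[z_w,M_{j_2}M_{j_3}z_v]&=2\,D_J\bigl([z_x,z_y][z_w,z_v]-2[z_x,z_v][z_w,z_y]\bigr).
\end{align*}
To verify these equations, evaluate at $(\qi,\qj,\qk)$. For the second, use the standard identity $\qi\otimes\qi+\qj\otimes\qj+\qk\otimes\qk=1-2s$, where $s$ exchanges the factors of $\C^2\otimes\C^2$. It follows that $D_Jg_J\in\A_{12}$ in both cases of \eqref{eq:twoforms}.
\end{proof}

\begin{lemma}\label{lem:intersect}
We have $(\A_{12}+\A_{13})\cap\A_{23}\subseteq\A_{12}$.
\end{lemma}

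\begin{proof}
Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For $g\in W$ and $Q\subseteq I$, evaluate $g$ at $M_i=e$ for $i\in Q$ and $M_i=f$ for $i\notin Q$. For a set $T$ of special nodes, let $g(Q,T)$ be the coefficient of $\prod_{p\in T}a_p\prod_{p\notin T}b_p$ in the result. Invariance under $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:weyl}
g(Q,T)=g(I-Q,\ xywv-T)\qquad\text{when $|T|$ is even.}
\end{equation}

A path from $p$ to $q$ contributes zero unless $e$ and $f$ alternate along it. In that case an even path contributes $a_pb_q$ if it starts with $f$, and $-b_pa_q$ if it starts with $e$. A path with no interior nodes contributes the sum of these two terms. An odd path contributes $a_pa_q$ or $-b_pb_q$. So $g(Q,T)$ can be nonzero only in the following cases:
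\begin{align*}
g\in\A_{12}&:\quad T=xw,\ yv,\ xv,\ wy,\quad\text{and } |Q|=|I|/2;\\
g\in\A_{13}&:\quad T=xw,\ yv,\ xy,\ wv,\quad\text{and } |Q|=|I|/2;\\
g\in\A_{23}&:\quad T=xw,\ yv,\ \varnothing,\ xywv.
\end{align*}

Now let $g\in(\A_{12}+\A_{13})\cap\A_{23}$. Then $g(Q,T)=0$ unless $T$ is $xw$ or $yv$ and $|Q|=|I|/2$. Set every $M_i$ equal to $e+f$, whose square is $1$. Since $g\in\A_{23}$, the result is a multiple of $(a_xa_w-b_xb_w)(a_ya_v-b_yb_v)$. Hence
\begin{equation}\label{eq:sumzero}
\sum_Qg(Q,xw)=-\sum_Qg(Q,xywv)=0.
\end{equation}

Fix $R\subseteq I$ of size $|I|/2$. For each $Q$ of that size, choose a path diagram $H_Q$ of type $12$ as follows. The path from $x$ to $y$ alternates between $I-(Q\cup R)$ and $Q\cap R$, and the path from $w$ to $v$ alternates between $R-Q$ and $Q-R$. Each path starts in the first set named and uses all nodes of both sets. By the rules above, $h=t(H_Q)$ satisfies
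\[
h(Q',xw)=1_{Q'=Q},\qquad h(Q',xv)=-1_{Q'=R}.
\]
Put $g'=\sum_Qg(Q,xw)\,t(H_Q)\in\A_{12}$. Then $g'(Q,xw)=g(Q,xw)$ for all $Q$, and $g'(Q,xv)=0$ by \eqref{eq:sumzero}. By \eqref{eq:weyl}, we get $g'(Q,T)=g(Q,T)$ for all $Q$ and $T$. By multilinearity, $g-g'$ vanishes whenever all $M_i$ have zero diagonal. Lemma~\ref{lem:plane} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
By Lemma~\ref{lem:kernel}, $\xi_k=\phi_k\circ\mu_k$ for a functional $\phi_k$ on $\im\mu_k$. By Lemma~\ref{lem:span},
\[
\im\mu_1=\A_{12}+\A_{13},\qquad\im\mu_2=\A_{12}+\A_{23},\qquad\im\mu_3=\A_{13}+\A_{23}.
\]
By Lemma~\ref{lem:agree}, $\phi_k$ and $\phi_l$ agree on $\A_{kl}$. Lemma~\ref{lem:intersect} gives $\im\mu_1\cap\im\mu_2=\A_{12}$. So $\phi_1$ and $\phi_2$ have a unique common extension $\phi$ to $\im\mu_1+\im\mu_2=W$. This extension agrees with $\phi_3$ on $\A_{13}$ and on $\A_{23}$, and hence on $\im\mu_3$.
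\end{proof}

\section{Three-term recurrences}\label{sec:converse}

\subsection{Short pairs}

Let $\sigma$ be a planar pairing of $\N$. A pair of $\sigma$ is \emph{short} if its nodes are cyclically adjacent. Suppose that $\sigma$ has $m$ short pairs. Cutting the circle through each short pair, as in \cite{Fra}, divides the nodes into $m$ classes, each with at least two nodes. No pair of $\sigma$ is internal, because an internal pair would be short or would enclose a short pair of the same class. In particular, $\sigma$ is tripartite if $m\le3$.

In this subsection we assume that $m\geq4$, and we use these classes. Define $L\in W_\N^*$ by $L(\Delta_\rho)=\langle\rho,\sigma\rangle$. The \emph{rank} of a set $X\subseteq\N$ of even size is the rank of the bilinear form $(f,g)\mapsto L(fg)$ on $W_X\times W_{\N-X}$. By Lemma~\ref{lem:classes}, it depends only on the number of nodes of $X$ in each class.

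\begin{lemma}\label{lem:ranktwo}
The set $X$ has rank at least $2$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ consists of four nodes in four different classes.
\item[(b)] $m=4$, some pair of $\sigma$ that is not short joins classes $C$ and $C^*$, and $X$ has two nodes in each of $C$ and $C^*$ and one node in each other class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i_1,i_2,i_3,i_4$ be the last nodes, in counterclockwise order, of the four classes that meet $X$. Let $i_r'$ be the node after $i_r$, so that $i_1i_1',\dots,i_4i_4'$ are four short pairs of $\sigma$. Let $\sigma_1$ be empty in case (a), and let it consist of the given pair in case (b). Let $\sigma_2$ consist of the remaining pairs of $\sigma$. We may assume that $X$ consists of $i_1,\dots,i_4$ and the nodes of $\sigma_1$. Consider these pairings of $X$ and of $\N-X$:
\begin{align*}
\rho_1&=i_1i_2\,|\,i_3i_4\cup\sigma_1,&\rho_1'&=i_1'i_2'\,|\,i_3'i_4'\cup\sigma_2,\\
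\rho_2&=i_2i_3\,|\,i_4i_1\cup\sigma_1,&\rho_2'&=i_2'i_3'\,|\,i_4'i_1'\cup\sigma_2.
\end{align*}
Two applications of \eqref{eq:uncross} to $\rho_r\cup\rho_r'$ produce $\sigma$ as one of the terms. All coefficients are nonnegative, so $\langle\rho_r\cup\rho_r',\sigma\rangle>0$ for $r=1,2$.

Rule \eqref{eq:uncross} never decreases the number of chords with both ends in a given arc of the circle. The counterclockwise arc from $i_4'$ to $i_2$ contains one more chord of $\rho_1\cup\rho_2'$ than of $\sigma$. Hence $\langle\rho_1\cup\rho_2',\sigma\rangle=0$. We have found a nonsingular triangular $2\times2$ submatrix.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Suppose first that $\sigma$ is tripartite, and fix a division into at most three classes that shows this. The black--white pairings span $W_\N$, so one of them, say $\rho$, has $\langle\rho,\sigma\rangle\ne0$. By Lemma~\ref{lem:classes}, $\rho$ has no internal pair. Take the nodes of two pairs of $\rho$ as the special nodes. The other pairs of $\rho$ give a diagram on the classes, which is automatically planar. By Lemma~\ref{lem:classes} again, $I$ has a planar pairing $\tau$ with no internal pair, and there is a planar diagram $\Gamma$ as in Theorem~\ref{thm:main}(a) with $\overline\Gamma=\overline\sigma\cup\overline\tau$. Remark~\ref{rem:three} gives \eqref{eq:threeterm} with $K(I)=\pm Z_\tau(I)$.

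Conversely, suppose that \eqref{eq:threeterm} holds and that $\sigma$ is not tripartite. Then $n\geq m\ge4$, and we use the notation of the previous subsection. When \eqref{eq:threeterm} is written in the form \eqref{eq:relation}, each $\xi_k$ is a tensor product of two functionals, and $\xi_1=L\otimes L'$ with $L'\neq0$. Let $\phi$ be the functional given by Proposition~\ref{prop:phi}.

Call a pairing $\kappa$ of $I$, planar or not, \emph{good} if $L'(\Delta_\kappa)\ne0$. Call $xy$, $yw$, $wv$ and $vx$ the \emph{sides}; they form a $4$-cycle on the special nodes.

\begin{lemma}\label{lem:rankone}
Let $J$ be a union of pairs of a good pairing $\kappa$, and let $V$ be empty or a side. Then $J\cup V$ has rank at most $1$.
\end{lemma}

\begin{proof}
Write $\Delta_\kappa=hh'$ with $h\in W_J$ and $h'\in W_{I-J}$. For $f\in W_{J\cup V}$ and $g\in W_{\N-(J\cup V)}$, we have
\[
L(fg)\,L'(\Delta_\kappa)=\phi\bigl((fh')(gh)\bigr).
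\]
Here $fh'\in W_{I\cup V}$ and $gh\in W_{\N-V}$. The sets $I\cup V$ and $\N-V$ are $S_k$ and $S_k'$, in some order, for some $k$. Since $\phi\circ\mu_k=\xi_k$ is a tensor product, the right side is a linear function of $f$ times a linear function of $g$. Finally, $L'(\Delta_\kappa)\neq0$.
\end{proof}

Together with Lemma~\ref{lem:ranktwo}(a), this gives the following restriction on a good pairing $\kappa$.
\begin{equation}\label{eq:star}
\parbox{.82\textwidth}{Two pairs of $\kappa$ never meet four different classes, and neither do a pair of $\kappa$ and a side.}
\end{equation}

Choose a good $\kappa$ with as few internal pairs as possible. If $\kappa$ has a pair inside a class $C$, then every pair of $\kappa$ meets $C$. Otherwise we could apply \eqref{eq:exchange} to the internal pair and a pair that avoids $C$, and one of the two terms would be a good pairing with fewer internal pairs. If $\kappa$ has no internal pair, then by \eqref{eq:star} any two chords of $\overline\kappa$ share an endpoint, so they form a star or a triangle. This leaves two cases. In each case we prove the following claim.

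\medskip
\noindent\textbf{Claim.} We have $m=4$, and the special nodes all lie in one class $C^*$. There is another class $C$ such that a non-short pair of $\sigma$ joins $C$ to $C^*$, and $\kappa$ has a pair joining $C$ to each of the two remaining classes.

\medskip
\noindent\textbf{Case 1.} Some class $C$ meets every pair of $\kappa$.

Then $|C\cap I|\ge n-2$. On the other hand, $|C|$ pairs of $\sigma$ meet $C$ and $m-2$ short pairs avoid it, so $|C|+m-2\le n$. Therefore $m=4$ and $|C|=n-2$. It follows that $C$ contains no special node, that each pair of $\kappa$ has exactly one node in $C$, and that every pair of $\sigma$ that avoids $C$ is short.

Let $\Lambda$ be the set of classes other than $C$ that meet $I$. It is not empty. By \eqref{eq:star}, a side that joins two different classes meets every class in $\Lambda$. Suppose that the special nodes do not all lie in one class. Then such a side exists, so $|\Lambda|\le2$, and some class contains only special nodes. Some side has exactly one end in that class, so $|\Lambda|=1$. Now two classes contain only special nodes, and each has exactly two of them. A side joining these two classes misses the class in $\Lambda$, which is a contradiction.

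So the special nodes lie in one class $C^*\neq C$. The two remaining classes lie in $I$, so $\kappa$ joins each of them to $C$. Since $|C^*|\ge4$ and only two short pairs meet $C^*$, some non-short pair of $\sigma$ meets $C^*$. This pair also meets $C$, and the claim holds.

\medskip
\noindent\textbf{Case 2.} The set $I$ lies in three classes, and $\kappa$ has a pair joining each two of them.

Any other class $C^*$ contains only special nodes. If a side had exactly one end in $C^*$, then this side and a suitable pair of $\kappa$ would meet four classes, contrary to \eqref{eq:star}. So $C^*$ consists of all four special nodes, and $m=4$. Some non-short pair of $\sigma$ meets $C^*$. Let $C$ be the class of its other node. The claim holds in this case too.

\medskip
To finish the proof, let $J$ be the union of the two pairs of $\kappa$ given by the claim. The set $J\cup\{x,y\}$ has rank at least $2$ by Lemma~\ref{lem:ranktwo}(b), and rank at most $1$ by Lemma~\ref{lem:rankone}. This contradiction shows that $\sigma$ is tripartite. \qed

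\end{document}
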